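\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ent}{\operatorname{Ent}}
\allowdisplaybreaks

\begin{document}

\title[Sharp Sobolev inequalities for Markov chains]{Sharp Sobolev inequalities and optimal entropy decay for Markov chains under the curvature-dimension condition $CD_\Upsilon(\kappa,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
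Weber and Zacher showed that a reversible Markov chain satisfying $CD_\Upsilon(\kappa,\infty)$ with $\kappa>0$ obeys the modified logarithmic Sobolev inequality with constant $\kappa$. We prove the full dimensional form of this theorem. Under the same assumptions on the chain, $CD_\Upsilon(\kappa,d)$ with $d>1$ implies the whole family of Sobolev inequalities of the $d$-dimensional sphere, up to and including the critical exponent, with the Riemannian constant $\kappa d/(d-1)$. In particular, the entropy decays at the rate $2\kappa d/(d-1)$. A family of birth-death chains shows that the constant and the range of exponents are both optimal for every $d\in(8/3,\infty)$. The proof avoids the chain rule by passing to a continuous-discrete process on the cone over the chain.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The dimensional form of the Bakry-\'Emery theorem}
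Consider a diffusion operator with reversible probability measure $\mu$ and Dirichlet form $\cE$. By the theorem of Bakry and \'Emery \cite{BE}, the condition $CD(\kappa,\infty)$ with $\kappa>0$ yields a logarithmic Sobolev inequality with constant $\kappa$. A finite dimension $d$ improves this in two ways. The constant rises to the Lichnerowicz value
\[
\lambda=\frac{\kappa d}{d-1},
\]
and the logarithmic Sobolev inequality becomes the case $p\to2$ of the family
\begin{equation}\label{Sob}
\lambda\,\frac{\|g\|_p^2-\|g\|_2^2}{p-2}\le\cE(g),\qquad 1\le p<\infty,\quad p\neq2,\quad \frac1p\ge\frac12-\frac1d .
\end{equation}
For \eqref{Sob} on spheres, on manifolds and for abstract diffusions see \cite{Bec,BV,Il}, \cite[Section 6.8]{BGL} and \cite{DGZ}. The sphere shows that neither the constant nor the range of $p$ can be improved. The proofs by $\Gamma$-calculus apply the curvature condition to a carefully chosen power of $g$, and so they depend heavily on the chain rule.

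\subsection{Functional inequalities under discrete curvature bounds}
For Markov chains the chain rule is lost, and the loss is serious: M\"unch \cite{Mn2} found chains with uniformly positive Bakry-\'Emery curvature whose modified logarithmic Sobolev constants tend to zero. Salez and Youssef \cite{SY} recover the logarithmic Sobolev inequality up to a factor which is logarithmic in the smallest transition probability. Modified logarithmic Sobolev inequalities without such a factor follow from entropic curvature \cite{EM}, and from Ollivier curvature combined with a sectional curvature condition \cite{CMS,Mn2}.

Building on \cite{DKZ}, Weber and Zacher \cite{WZ} introduced the pointwise condition $CD_\Upsilon(\kappa,d)$. On finite unweighted graphs it agrees with the logarithmic case of a condition of M\"unch \cite{Mn1}. Their main result \cite[Corollary 3.5]{WZ} states that $CD_\Upsilon(\kappa,\infty)$ implies
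\begin{equation}\label{WZthm}
2\kappa\,\Ent_\mu(\rho)\le\cI(\rho):=\cE(\rho,\log\rho)
\end{equation}
for probability densities $\rho$. The closest earlier work on finite $d$ is due to Weber \cite{We}, who proved
\[
\Ent_\mu(\rho)\le\frac d2\log\Big(1+\frac{\cI(\rho)}{\kappa d}\Big)
\]
and deduced diameter bounds and a modified Nash inequality. This sharpens \eqref{WZthm} far from equilibrium. It leaves the exponential rate $2\kappa$ unchanged, and it is expressed through $\cI(\rho)$, which can be much larger than $\cE(\sqrt\rho)$. For functional inequalities under the related condition $CDE'$ see \cite{HLLY,LLS}. We know of no discrete curvature condition that has been shown to imply \eqref{Sob}.

\subsection{Sharp inequalities under the condition $CD_\Upsilon(\kappa,d)$}
We work with an irreducible, positive recurrent chain on a finite or countable set $X$, with generator
\[
Lf(x)=\sum_{y\neq x}k(x,y)\big(f(y)-f(x)\big)
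\]
and reversible probability measure $\mu$. We write $\pi(x)=\mu(\{x\})$ and assume throughout that
\begin{equation}\label{M1}
M_1\in\ell^2(\mu),\qquad\text{where } M_1(x)=\sum_{y\ne x}k(x,y).
\end{equation}
These are the assumptions under which \eqref{WZthm} is proved in \cite{WZ}. Condition \eqref{M1} is automatic if the rates are bounded. Our results for chains satisfying $CD_\Upsilon(\kappa,d)$ with $\kappa>0$ and $d>1$ are as follows.
\begin{itemize}
\item The \emph{Sobolev inequalities} \eqref{Sob} hold in the whole range, with $\lambda=\kappa d/(d-1)$ and the ordinary Dirichlet form. So do the logarithmic Sobolev inequality and, for $d\le2$, the Onofri inequality (Theorem \ref{main} and Corollary \ref{corSob}).
\item The constant $\kappa$ in \eqref{WZthm} can be replaced by $\lambda$, so that the \emph{entropy decays} at the rate $2\lambda$ (Corollary \ref{corMLSI}).
\item For every $d\in(8/3,\infty)$ the constant $\lambda$ is \emph{optimal} in each of these inequalities, and beyond the critical exponent no constant depending only on $\kappa$, $d$ and $p$ is admissible (Theorem \ref{opt}).
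\end{itemize}
The size of $X$, the vertex degrees and the smallest rate do not enter. Our subject is finite $d$, but we allow $d=\infty$, with $\lambda=\kappa$, so that the statements contain \eqref{WZthm}.

Two limitations should be noted. We do not determine whether $\lambda$ is optimal for $1<d\le8/3$. Also, we use the dimension term as defined in \cite{WZ}, whereas \cite{We} requires it only where $Lf<0$.

\subsection{The method and its links to other work}
We use the curvature condition only in one integrated form, with test function $\log u$ and weight $u^2$ (Lemma \ref{intBochner}). This form is adapted to Gaussian extremals, which the sphere does not have. The cone over the sphere does have them. We therefore prove a Gaussian logarithmic Sobolev inequality on the cone over $X$, whose generator is a warped version of the hybrid generators of \cite[Section 7]{WZ}. We return to $X$ by averaging this inequality over explicit families of functions. In each average the lack of a chain rule produces an error of favourable sign (Lemma \ref{super}).

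Several tools are borrowed from the continuous theory. Applying a curvature inequality to a minimizer is the method of Rothaus \cite{Ro}. The relation between $CD(d-1,d)$ and nonnegative curvature of the cone is classical; see \cite{Ke} for a general version. So is the scaling that links the Gaussian and Euclidean logarithmic Sobolev inequalities \cite{Ca}. Our change of variables in Section \ref{secGN} is modelled on the transport proof in \cite{CNV}. Adding dimensions to produce Gagliardo-Nirenberg inequalities is explained in \cite[Section 6.10]{BGL}. Writing Sobolev extremals as mixtures of Gaussians is a standard device, used recently in \cite{XZ}.

Section \ref{secbasic} contains the definitions and two basic lemmas. The cone is treated in Section \ref{seccone}, and Section \ref{secGN} converts the result into an inequality on $X$. The main theorem follows in Section \ref{secmain}. Section \ref{secex} establishes optimality, using two elementary estimates from the appendix.

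\section{Setting and basic identities}\label{secbasic}
For a function $F$ of two variables we abbreviate
\[
\sum_eF=\frac12\sum_{x\ne y}\pi(x)k(x,y)F(x,y).
\]
Thus $\cE(f,g)=\sum_e(f(y)-f(x))(g(y)-g(x))$, and $\cE(f)=\cE(f,f)$. As usual, $\Ent_\mu(\rho)=\int\rho\log\rho\,d\mu-\int\rho\,d\mu\,\log\int\rho\,d\mu$. We write $\ell^{\infty,+}(X)$ for the positive functions with bounded logarithm. Detailed balance and \eqref{M1} give
\begin{equation}\label{summ}
\sum_e\big(1+M_1(x)+M_1(y)\big)<\infty .
\end{equation}
In particular $M_2(x):=\sum_{y\ne x}k(x,y)M_1(y)$ is finite, and $M_2\in\ell^1(\mu)$.

Let $\Upsilon(r)=e^r-1-r$. For $f\in\ell^\infty(X)$ the operators of \cite{WZ} are
\begin{align*}
\Psi_\Upsilon(f)(x)&=\sum_{y\ne x}k(x,y)\Upsilon\big(f(y)-f(x)\big),\\
B_{\Upsilon'}(f,g)(x)&=\sum_{y\ne x}k(x,y)\Upsilon'\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\\
\Psi_{2,\Upsilon}(f)&=\tfrac12\big(L\Psi_\Upsilon(f)-B_{\Upsilon'}(f,Lf)\big).
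\end{align*}
For $u=e^f$ one has $Lu/u=Lf+\Psi_\Upsilon(f)$.

\begin{defi}[{\cite[Remark 2.9(ii)]{WZ}}]
The condition $CD_\Upsilon(\kappa,d)$ means that, at every point and for all $f\in\ell^\infty(X)$,
\[
\Psi_{2,\Upsilon}(f)\ge\kappa\Psi_\Upsilon(f)+\frac1d(Lf)^2 .
\]
\end{defi}

\emph{From here to the end of Section \ref{secmain} we assume $CD_\Upsilon(\kappa,d)$ with $\kappa>0$ and $d\in(1,\infty]$.} Multiplying all rates by a constant multiplies $\kappa$ and $\cE$ by that constant. For finite $d$ we may therefore normalize $\kappa=d-1$, that is, $\lambda=d$.

\begin{lemma}\label{intBochner}
For $f\in\ell^\infty(X)$ and $u=e^f$,
\[
-\cE\Big(u^2,\frac{Lu}u\Big)\ge2\kappa\int_Xu^2\Psi_\Upsilon(f)\,d\mu+\frac2d\int_Xu^2(Lf)^2\,d\mu .
\]
\end{lemma}
\begin{proof}
Since $|Lf|+\Psi_\Upsilon(f)\le CM_1$, all sums converge absolutely by \eqref{summ}. We have $\int u^2L\Psi_\Upsilon(f)\,d\mu=-\cE(u^2,\Psi_\Upsilon(f))$. Symmetrization gives
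\[
\int_Xu^2B_{\Upsilon'}(f,Lf)\,d\mu=\sum_e\big(u(x)+u(y)\big)\big(u(y)-u(x)\big)\big(Lf(y)-Lf(x)\big)=\cE(u^2,Lf).
\]
Hence $2\int u^2\Psi_{2,\Upsilon}(f)\,d\mu=-\cE(u^2,Lu/u)$, and we apply $CD_\Upsilon(\kappa,d)$.
\end{proof}

For $\alpha\in\R$ choose functions $\Phi_\alpha$ and $\Theta_\alpha$ on $(0,\infty)$ with $\Phi_\alpha''(s)=s^{\alpha-2}$ and $\Theta_\alpha'(s)=s^{\alpha/2-1}$. For $\rho\in\ell^{\infty,+}(X)$ put
\[
\cH_\alpha(\rho)=\int_X\Phi_\alpha(\rho)\,d\mu-\Phi_\alpha\Big(\int_X\rho\,d\mu\Big),\qquad \cE_\alpha(\rho)=\cE\big(\Theta_\alpha(\rho)\big).
\]
These quantities do not depend on the constants of integration. For example, $\cH_1=\Ent_\mu$ and $\cE_1(\rho)=4\cE(\sqrt\rho)$. For a diffusion the following inequality would be an identity.

\begin{lemma}\label{super}
Let $(F_\omega)_{\omega\in\Omega}$ be a measurable family in $C^1((0,\infty))$, indexed by a $\sigma$-finite measure space. Suppose that $\int_\Omega F_\omega'(s)^2\,d\omega=As^{\alpha-2}$ for all $s>0$. Then
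\[
\int_\Omega\cE\big(F_\omega(v)\big)\,d\omega\le A\,\cE_\alpha(v),\qquad v\in\ell^{\infty,+}(X).
\]
\end{lemma}
\begin{proof}
For $s_1<s_2$, Minkowski's integral inequality gives
\[
\|F_\omega(s_2)-F_\omega(s_1)\|_{L^2(\Omega)}\le\int_{s_1}^{s_2}\|F'_\omega(s)\|_{L^2(\Omega)}\,ds=\sqrt A\,\big(\Theta_\alpha(s_2)-\Theta_\alpha(s_1)\big).
\]
Square this and sum over the edges.
\end{proof}

\section{Warped hybrid processes and the cone over the chain}\label{seccone}
Let $J=[r_0,r_1]$ be a compact interval, and let $\varphi$ and $m$ be smooth positive functions on $J$ with $\int_Jm\,dr=1$. In this section a prime denotes $\partial_r$. Put
\[
h=\frac{\varphi'}\varphi,\qquad b=\frac{m'}m,\qquad q=\varphi^{-2},\qquad D=\partial_r^2+b\,\partial_r .
\]
On $J\times X$ we consider the operator $\cL=D+qL$, the measure $\nu=m\,dr\otimes\mu$ and the form
\[
\hE(u,v)=\int_X\int_Ju'v'\,m\,dr\,d\mu+\int_Jq\,\cE(u,v)\,m\,dr .
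\]
We assume that, for some $K>0$,
\begin{equation}\label{warp}
h(r_0)=0\le h(r_1),\qquad -b'-d\,h^2\ge K,\qquad \kappa q-h'-bh\ge K .
\end{equation}
If $d=\infty$ we require $h\equiv0$ and read $d\,h^2=0$. When $X$ is a manifold, \eqref{warp} ensures that the warped product has convex boundary and weighted Ricci curvature at least $K$.

Call $u=e^f$ \emph{regular} if $f$ is bounded, $f(\cdot,x)\in C^3(J)$ for each $x$, $f'$ vanishes at $r_0$ and $r_1$, and $f'^2+|f''|\le C(1+M_1(x))$ on $J\times X$.

\begin{lemma}\label{hybridBochner}
If $u=e^f$ is regular, then $-\hE(u^2,\cL u/u)\ge K\,\hE(u^2,f)$.
\end{lemma}
\begin{proof}
On an edge $(x,y)$ let $a=f(\cdot,y)-f(\cdot,x)$ and $w=u(\cdot,x)u(\cdot,y)$. Then $u(\cdot,y)^2-u(\cdot,x)^2=2w\sinh a$. Put
\[
\Xi=e^{-a}\Upsilon(a)+e^a\Upsilon(-a)=2a\sinh a-2(\cosh a-1),\qquad \langle F\rangle=\int_J\sum_eFw\,q\,m\,dr .
\]
Comparison of power series shows that
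\begin{equation}\label{Xi}
\Xi\ge a\sinh a\ge2(\cosh a-1).
\end{equation}
Symmetrization gives $\int_Xu^2\Psi_\Upsilon(f)\,d\mu=\sum_ew\Xi$. Differentiating the identity $w\Xi=u(\cdot,x)^2\Upsilon(a)+u(\cdot,y)^2\Upsilon(-a)$, we also obtain
\begin{equation}\label{cross}
2\int_Xu^2f'\,\Psi_\Upsilon(f)\,d\mu=\sum_e\big((w\Xi)'-2wa'\sinh a\big).
\end{equation}

Since $\cL u/u=(Df+f'^2)+q\,Lu/u$, we can split $-\hE(u^2,\cL u/u)$ into four terms $T_1,\dots,T_4$. We integrate by parts in $r$ separately for each vertex or edge. The resulting sums converge absolutely by regularity and \eqref{summ}.

First, $(mu^2f'')'=mu^2(f'''+bf''+2f'f'')$, so
\[
T_1:=-\int(u^2)'(Df+f'^2)'\,d\nu=2\int u^2\big(f''^2-b'f'^2\big)\,d\nu .
\]
Second, $q'=-2hq$ and $(Lu/u)'=\sum_{y\ne x}k(x,y)e^aa'$. Therefore
\begin{align*}
T_2&:=-\int(u^2)'\Big(q\frac{Lu}u\Big)'d\nu=4\int hq\,u^2f'\big(Lf+\Psi_\Upsilon(f)\big)\,d\nu+2\langle a'^2\rangle\\
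&\ge4\int hq\,u^2f'Lf\,d\nu+\big\langle(4h^2-2h'-2bh)\Xi-4ha'\sinh a+2a'^2\big\rangle .
\end{align*}
Here we used \eqref{cross} and $(mhq)'=mq(h'+bh-2h^2)$. We dropped the boundary term $[2mhq\sum_ew\Xi]_{r_0}^{r_1}$, which is nonnegative by \eqref{warp}.

Third, the increment of $Df+f'^2$ along an edge is $(mwa')'/(mw)$. Hence
\[
T_3:=-\int_Jq\,\cE(u^2,Df+f'^2)\,m\,dr=\big\langle2a'^2\cosh a-4ha'\sinh a\big\rangle .
\]
Finally, Lemma \ref{intBochner} gives
\[
T_4:=-\int_Jq^2\,\cE\Big(u^2,\frac{Lu}u\Big)m\,dr\ge2\kappa\langle q\,\Xi\rangle+\frac2d\int q^2u^2(Lf)^2\,d\nu .
\]

We add these relations and use $\frac2dq^2(Lf)^2+4hqf'Lf\ge-2d\,h^2f'^2$. This yields
\begin{align*}
-\hE\Big(u^2,\frac{\cL u}u\Big)&\ge2\int(-b'-d\,h^2)u^2f'^2\,d\nu+2\big\langle(\kappa q-h'-bh)\Xi\big\rangle\\
&\quad+\big\langle2(1+\cosh a)a'^2-8ha'\sinh a+4h^2\Xi\big\rangle .
\end{align*}
By \eqref{Xi} we have $2\sinh^2a\le(1+\cosh a)\Xi$, so the quadratic form in $(a',h)$ in the last line is nonnegative. By \eqref{warp} and \eqref{Xi}, the other two terms add up to at least
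\[
2K\int u^2f'^2\,d\nu+2K\langle a\sinh a\rangle=K\,\hE(u^2,f).\qedhere
\]
\end{proof}

\begin{proposition}\label{hybridLSI}
Assume \eqref{warp}. If $\log u_0$ is bounded and $u_0(\cdot,x)\in H^1(J)$ for each $x$, then
\[
\Ent_\nu(u_0^2)\le\frac2K\,\hE(u_0,u_0).
\]
\end{proposition}
\begin{proof}
Fix $c\in(0,K)$ and $\ell\ge\sup|\log u_0|$. Choose a smooth, odd, nondecreasing function $\beta$ which vanishes on $[-\ell,\ell]$ and satisfies $\beta(\ell+1)>2c(\ell+1)$. Put $P(s)=\int_1^st\beta(\log t)\,dt\ge0$. We minimize
\[
\cJ(u)=\hE(u,u)-\frac c2\Ent_\nu(u^2)+2\int P(u)\,d\nu
\]
over all $u$ with $|\log u|\le\ell+1$ and $u(\cdot,x)\in H^1(J)$ for each $x$.

A minimizing sequence is bounded in $H^1(J)$ for each $x$. A diagonal subsequence thus converges, for each $x$, weakly in $H^1(J)$ and uniformly on $J$. By lower semicontinuity, Fatou's lemma and dominated convergence, its limit $u=e^f$ is a minimizer. Set
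\[
V(s)=c\big(s-\log\|u\|_{L^2(\nu)}\big)-\beta(s).
\]
The slope of $V$ is at most $c$, and $V(\ell+1)<0<V(-\ell-1)$.

Fix $x$ and let $G=(qLu+uV(f))(\cdot,x)$, a continuous function on $J$. The derivative of $\cJ$ at $u$ in the direction $\eta(r)\mathbf 1_{\{x\}}$ is
\[
2\pi(x)\int_J\big(u'(\cdot,x)\eta'-G\eta\big)m\,dr .
\]
Wherever $u(\cdot,x)=e^{\ell+1}$ we have $Lu\le0$, and so $G<0$. If there were such a point, then for small $\theta>0$ the admissible direction $\eta=-(u(\cdot,x)-e^{\ell+1}+\theta)_+$ would give a negative derivative. The lower constraint is excluded in the same way. Hence the derivative vanishes for all $\eta\in H^1(J)$. This means that $u(\cdot,x)\in C^2(J)$, that $u'=0$ at the endpoints, and that
\[
\cL u=-uV(f).
\]

Since $|G|\le C(1+M_1(x))$, the equation $(mu')'=-mG$ gives $|u'|+|u''|\le C(1+M_1(x))$. The interpolation inequality $\|u'\|_\infty^2\le C\|u\|_\infty(\|u\|_\infty+\|u''\|_\infty)$ on $J$ improves this to $u'^2\le C(1+M_1(x))$. As $M_2(x)<\infty$, we may differentiate $Lu$ termwise, so $G\in C^1(J)$. Thus $u$ is regular, and Lemma \ref{hybridBochner} gives
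\[
K\,\hE(u^2,f)\le\hE\big(u^2,V(f)\big)\le c\,\hE(u^2,f)<\infty .
\]
So $\hE(u^2,f)=0$, and $u$ is constant by irreducibility. It follows that $\cJ(u_0)\ge\cJ(u)\ge0$. Since $P(u_0)=0$, the claim follows as $c\uparrow K$.
\end{proof}

The cone corresponds to $\varphi(r)=r$. To reach it, we replace its tip by a thin neck. Let $Z_j=\int_0^\infty r^je^{-r^2/2}\,dr$, so that $Z_{d+1}=d\,Z_{d-1}$.

\begin{proposition}\label{coneLSI}
Let $d<\infty$, $\kappa=d-1$ and $\gamma(dr)=Z_d^{-1}r^de^{-r^2/2}\,dr$ on $(0,\infty)$. If $u$ is a constant multiple of $\exp(\theta r^2+rw(x))$ with $\theta<1/4$ and $w\in\ell^\infty(X)$, then
\[
\Ent_{\gamma\otimes\mu}(u^2)\le2\int_0^\infty\Big(\int_Xu'^2\,d\mu+r^{-2}\cE(u)\Big)\gamma(dr).
\]
\end{proposition}
\begin{proof}
Let $\sigma=(d-1)/(d+1)$. Let $\phi$ solve $\phi''=\frac\sigma2\phi^{-\sigma-1}$ on $[1,\infty)$ with $\phi(1)=1$ and $\phi'(1)=0$. Then $\phi'^2=1-\phi^{-\sigma}$ and $\phi'$ increases to $1$. Hence $c_0r\le\phi(r)\le r$ for some $c_0>0$.

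On $J=[\varepsilon,R]$ take $\varphi(r)=\varepsilon\phi(r/\varepsilon)$. With $z=(\varepsilon/\varphi)^\sigma$ we have $\varphi'^2=1-z$ and $\varphi''=\sigma z/(2\varphi)$. Put
\[
\chi(r)=d\int_r^R\frac{\varphi''}\varphi\,ds,\qquad m(r)=\mathrm{const}\cdot\varphi(r)^d\exp\Big(-\frac{r^2}2-\int_r^R\chi\,ds\Big).
\]
Then $h(\varepsilon)=0\le h(R)$ and $b=d\,h-r+\chi$, so that $-b'-d\,h^2=1$. Because $\varphi'$ increases and $z$ decreases,
\[
\chi(r)\varphi'(r)\le\frac{d\sigma}2\,z(r)\int_r^R\frac{\varphi'}{\varphi^2}\,ds\le\frac{d\sigma z(r)}{2\varphi(r)} .
\]
Moreover $rh\ge\varphi'\ge1-z$. Consequently
\[
\kappa q-h'-bh=\Big(d-1-\frac\sigma2\Big)\frac z{\varphi^2}-\chi h+rh\ge1-z+\frac{(d-1)z}{2\varphi^2}.
\]
This is at least $1$ where $\varphi^2\le(d-1)/2$. Elsewhere it is at least $K_\varepsilon=1-(2\varepsilon^2/(d-1))^{\sigma/2}$. For small $\varepsilon$, Proposition \ref{hybridLSI} therefore applies to $u$ with $K=K_\varepsilon$.

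As $\varepsilon\to0$ we have $K_\varepsilon\to1$, while $\varphi\to r$ and $\chi\to0$ locally uniformly on $(0,R]$. The unnormalized density is bounded by $r^de^{-r^2/2}$. Also $q\,\cE(u)$ is bounded uniformly in $\varepsilon$, since $\cE(u(r,\cdot))\le C_Rr^2$. We let first $\varepsilon\to0$ and then $R\to\infty$, using dominated convergence.
\end{proof}

\section{An inequality of Gagliardo-Nirenberg type}\label{secGN}
For $v\in\ell^{\infty,+}(X)$ write $N_j=N_j(v)=\int_Xv^{-j}\,d\mu$. We apply the inequality on the cone to the functions $\exp(-\frac12(r-t)^2-rtv(x))$ with $t>0$. If $X$ were the unit sphere and $1-v$ a linear function, these would be Gaussians on $\R^{d+1}$.

\begin{proposition}\label{GN}
Let $d<\infty$ and $\kappa=d-1$. For every $v\in\ell^{\infty,+}(X)$,
\begin{equation}\label{GNineq}
\cE_{1-d}(v)+N_{d-1}\ge N_{d+1}N_d^{-2/d}.
\end{equation}
\end{proposition}
\begin{proof}
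\emph{Step 1: a differential inequality.} Let $F=-\frac12(r-t)^2-rtv(x)$ and $\nu_0=Z_d^{-1}r^d\,dr\otimes\mu$. Define
\[
Y(t)=\int e^F\,d\nu_0,\qquad A(t)=\frac4{Z_d}\int_0^\infty r^{d-2}\cE(e^{F/2})\,dr,\qquad I(t)=\int F_r^2e^F\,d\nu_0+A(t).
\]
We have $F\le-\frac12\min\{1,\inf v\}(r^2+t^2)$. So $Y$ is smooth and positive on $[0,\infty)$, and $Y$ and $Y'$ have Gaussian decay. Integration by parts gives
\begin{equation}\label{ibp}
\int rF_re^F\,d\nu_0=-(d+1)Y.
\end{equation}

For $\tau>0$ apply Proposition \ref{coneLSI} to $u^2=\tau^{-(d+1)/2}\exp(r^2/2+F(r/\sqrt\tau,x))$. After the substitution $r\to\sqrt\tau\,r$, and by \eqref{ibp}, it reads
\[
\int\Big(F+\frac{\tau r^2}2-\frac{d+1}2\log\tau\Big)e^F\,d\nu_0-Y\log Y\le\frac\tau2\int r^2e^F\,d\nu_0-(d+1)Y+\frac I{2\tau}.
\]
Since $2F=rF_r+tF_t$, we have $2\int Fe^F\,d\nu_0=tY'-(d+1)Y$. Thus
\[
I\ge\tau\big(tY'-2Y\log Y+(d+1)(1-\log\tau)Y\big).
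\]
Adding the elementary inequality $Y\ge\tau(1-\log\tau)Y$, we obtain for all $t,\tau>0$
\begin{equation}\label{diffineq}
I+Y\ge\tau\big(tY'-2Y\log Y+(d+2)(1-\log\tau)Y\big).
\end{equation}
We shall integrate this against $t^{d-1}\,dt$.

\emph{Step 2: the left-hand side.} For $s>0$ and $j=d\pm1$,
\begin{equation}\label{gauss}
\frac1{Z_d}\int_0^\infty\!\!\int_0^\infty r^dt^je^{-(r-t)^2/2-rts}\,dr\,dt=Z_j\,s^{-(d+j+1)/2}.
\end{equation}
Indeed, substitute $r=\sqrt y\,e^\theta$ and $t=\sqrt y\,e^{-\theta}$, which has Jacobian $1$. The integral in $\theta$ equals $\int_\R\cosh\theta\,e^{-2y\sinh^2\theta}\,d\theta$, a constant multiple of $y^{-1/2}$. The integral in $y$ then gives the stated power of $s$. The constant is found by setting $s=1$.

We have $F_r=t(1-v)-r$ and $F_t=r(1-v)-t$. Together with \eqref{ibp} this gives
\[
\int F_r^2e^F\,d\nu_0=t^2\int(v^2-2v)e^F\,d\nu_0-tY'+(d+1)Y .
\]
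By \eqref{gauss} we have $\int_0^\infty t^{d-1}Y\,dt=Z_{d-1}N_d$, and hence $-\int_0^\infty t^dY'\,dt=d\,Z_{d-1}N_d$.

Next apply Lemma \ref{super} to the functions $s\mapsto\exp(-(r-t)^2/4-rts/2)$, with the measure $4Z_d^{-1}r^{d-2}t^{d-1}\,dr\,dt$. By \eqref{gauss} it yields $\int_0^\infty t^{d-1}A\,dt\le Z_{d+1}\cE_{1-d}(v)$. Let $Q$ denote the left-hand side of \eqref{GNineq}. Altogether,
\begin{equation}\label{left}
\int_0^\infty t^{d-1}(I+Y)\,dt\le Z_{d+1}(Q-2N_d)+(2d+2)Z_{d-1}N_d=Z_{d-1}(d\,Q+2N_d).
\end{equation}

\emph{Step 3: the right-hand side.} Write $N=N_{d+1}$. By \eqref{gauss}, $\int_0^\infty t^{d+1}Y\,dt=Z_{d+1}N$. So there is an increasing diffeomorphism $T$ of $(0,\infty)$ with
\begin{equation}\label{transport}
t^{d+1}Y=N\,T^{d+1}e^{-T^2/2}\,T'.
\end{equation}
Choose $\tau=N^{-2/(d+2)}t^2/T^2$ and put $\zeta=tT'/T$. Taking logarithms in \eqref{transport} gives
\[
-2\log Y-(d+2)\log\tau=T^2-2\log\zeta .
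\]
Therefore $t^{d-1}$ times the right-hand side of \eqref{diffineq} equals
\[
N^{-2/(d+2)}\bigg[\Big(\frac{t^{d+2}Y}{T^2}\Big)'+t^{d+1}Y\Big(1+\frac{2(\zeta-\log\zeta)}{T^2}\Big)\bigg].
\]
The function $t^{d+2}Y/T^2$ tends to zero at infinity. It also does so at $0$, where $T(t)/t$ has a positive limit. Using $\zeta-\log\zeta\ge1$ and changing variables by \eqref{transport}, we find
\[
\int_0^\infty t^{d-1}(I+Y)\,dt\ge N^{d/(d+2)}(Z_{d+1}+2Z_{d-1})=(d+2)Z_{d-1}N^{d/(d+2)}.
\]

\emph{Step 4: scaling.} Comparing with \eqref{left}, we obtain
\[
d\,Q+2N_d\ge(d+2)N_{d+1}^{d/(d+2)}.
\]
Both sides of \eqref{GNineq} are homogeneous of degree $1-d$ in $v$, whereas $N_{d+1}/N_d^{1+2/d}$ has degree $1$. We may thus assume that $N_{d+1}=N_d^{1+2/d}$. The last display then says $Q\ge N_d=N_{d+1}N_d^{-2/d}$.
\end{proof}

\section{Power type entropies, Sobolev inequalities and entropy decay}\label{secmain}
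We first observe that it is enough to treat the smallest exponent $\alpha$.

\begin{lemma}\label{shift}
Let $c>0$ and $\alpha<\beta\le2$. If $c\,\cH_\alpha\le\cE_\alpha$ on $\ell^{\infty,+}(X)$, then $c\,\cH_\beta\le\cE_\beta$ on $\ell^{\infty,+}(X)$.
\end{lemma}
\begin{proof}
Let $\beta<2$. There is a constant $A\in(0,\infty)$ such that
\[
\int_0^\infty(y+s)^{\alpha-2}s^{\beta-\alpha-1}\,ds=Ay^{\beta-2},\qquad y>0.
\]
With $\bar\rho=\int\rho\,d\mu$, Taylor's formula gives
\[
\cH_\alpha(\rho+s)=\int_X\int_{\bar\rho}^{\rho(x)}(\rho(x)-y)(y+s)^{\alpha-2}\,dy\,d\mu(x).
\]
Integrate $c\,\cH_\alpha(\rho+s)\le\cE_\alpha(\rho+s)$ against $s^{\beta-\alpha-1}\,ds$. The left-hand side becomes $cA\,\cH_\beta(\rho)$. The right-hand side is at most $A\,\cE_\beta(\rho)$ by Lemma \ref{super}. The case $\beta=2$ follows by dominated convergence.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{M1} and $CD_\Upsilon(\kappa,d)$ with $\kappa>0$ and $d\in(1,\infty]$. Let $\lambda=\kappa d/(d-1)$. Then
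\begin{equation}\label{mainineq}
2\lambda\,\cH_\alpha(\rho)\le\cE_\alpha(\rho)\qquad\text{for all }\alpha\in\big[1-\tfrac2d,\,2\big]\text{ and }\rho\in\ell^{\infty,+}(X).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{shift} we may take $\alpha=1-2/d$. Let $d<\infty$ and normalize $\kappa=d-1$. Write $\rho=v^{-d}$ and put
\[
H(s)=\cH_\alpha\big((v+s)^{-d}\big),\qquad s\ge0.
\]
We can take $\Phi_\alpha'(y)=-\frac d2y^{-2/d}$. With all moments evaluated at $v+s$, Proposition \ref{GN} gives
\[
-H'(s)=\frac{d^2}2\big(N_{d+1}N_d^{-2/d}-N_{d-1}\big)\le\frac{d^2}2\,\cE_{1-d}(v+s).
\]
As $s\to\infty$, the values of $(v+s)^{-d}$ lie in an interval of length $O(s^{-d-1})$ on which $\Phi_\alpha''=O(s^{d+2})$. Hence $H(s)=O(s^{-d})\to0$. Since $\int_0^\infty(y+s)^{-d-1}\,ds=y^{-d}/d$, Lemma \ref{super} yields
\[
\cH_\alpha(\rho)=H(0)\le\frac{d^2}2\int_0^\infty\cE_{1-d}(v+s)\,ds\le\frac d2\,\cE_{2-d}(v).
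\]
The derivative of $y\mapsto\Theta_\alpha(y^{-d})$ is $-d\,y^{-d/2}$, so $\cE_\alpha(\rho)=d^2\cE_{2-d}(v)$. This proves \eqref{mainineq} with $\lambda=d$.

If $d=\infty$, then $\alpha=1$. Apply Proposition \ref{hybridLSI} on $J=[0,1]$ to $u_0=\sqrt\rho$, with $\varphi=1$, $m$ proportional to $e^{-\kappa r^2/2}$ and $K=\kappa$.
\end{proof}

\begin{corollary}\label{corSob}
Under the assumptions of Theorem \ref{main}, every $g\in\ell^2(\mu)$ satisfies \eqref{Sob} and $\lambda\Ent_\mu(g^2)\le2\cE(g)$. In particular, for $2<d<\infty$,
\begin{equation}\label{crit}
\|g\|_{\frac{2d}{d-2}}^2\le\|g\|_2^2+\frac{4(d-1)}{\kappa d(d-2)}\,\cE(g).
\end{equation}
For $d\le2$, every $f\in\ell^\infty(X)$ satisfies the Onofri inequality
\[
\log\int_Xe^f\,d\mu\le\int_Xf\,d\mu+\frac1{2\lambda}\,\cE(f).
\]
\end{corollary}
\begin{proof}
Let $g\in\ell^{\infty,+}(X)$, $\alpha=2/p$ and $\rho=g^p$. Then $\cE_\alpha(\rho)=p^2\cE(g)$. Moreover $\cH_\alpha(\rho)=\frac{p^2}{2(p-2)}(\|g\|_p^2-\|g\|_2^2)$ for $p\ne2$, and $\cH_1(\rho)=\Ent_\mu(g^2)$ for $p=2$. For general $g$ use $g_j=\min\{\max\{|g|,1/j\},j\}$. We have $\cE(g_j)\le\cE(g)$, and the norms and entropies converge by monotone and dominated convergence. The last assertion is the case $\alpha=0$, $\rho=e^f$.
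\end{proof}

\begin{corollary}\label{corMLSI}
Under the assumptions of Theorem \ref{main}, every positive probability density $\rho$ satisfies
\[
\Ent_\mu(\rho)\le\frac1{2\lambda}\,\cI(\rho).
\]
If also $\rho\in\ell^{\infty,+}(X)$, and $P_t$ denotes the semigroup of the chain, then $\Ent_\mu(P_t\rho)\le e^{-2\lambda t}\Ent_\mu(\rho)$ for all $t\ge0$.
\end{corollary}
\begin{proof}
The inequality $4(\sqrt s-\sqrt t)^2\le(s-t)(\log s-\log t)$ gives $4\cE(\sqrt\rho)\le\cI(\rho)$, so the first claim follows from Corollary \ref{corSob}. For $M_1\in\ell^1(\mu)$ and densities $\rho\in\ell^{\infty,+}(X)$ one has $\frac d{dt}\Ent_\mu(P_t\rho)=-\cI(P_t\rho)$ by \cite[Proposition 3.3]{WZ}. Gronwall's lemma gives the second claim.
\end{proof}

Inserting $g=\mathbf 1_{\{x\}}$ into \eqref{crit} gives a volume bound.

\begin{corollary}
Under the assumptions of Theorem \ref{main} with $2<d<\infty$,
\[
\frac1{\pi(x)}\le\Big(1+\frac{4(d-1)M_1(x)}{\kappa d(d-2)}\Big)^{d/2},\qquad x\in X.
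\]
\end{corollary}

\section{An example showing optimality}\label{secex}

\begin{example}[\textit{Birth-death chains with beta-binomial equilibrium}]\label{hahn}
Let $d\in(8/3,\infty)$, $\delta=d/2$ and $X=\{0,\dots,n\}$. Consider the birth and death rates
\[
a(x)=k(x,x+1)=(n-x)(x+\delta),\qquad b(x)=k(x,x-1)=x(n-x+\delta).
\]
This is the classical Moran chain with symmetric mutation. It approximates the radial part of the Laplacian on the $d$-sphere. With Euler's beta function $\mathrm B$, its reversible law is
\[
\pi(x)=\binom nx\frac{\mathrm B(x+\delta,n-x+\delta)}{\mathrm B(\delta,\delta)},
\]
so that $\pi(0)$ is of order $n^{-\delta}$. Since $a(x)-b(x)=\delta(n-2x)$, the function $n-2x$ is an eigenfunction of $-L$ with eigenvalue $d$. Every nonzero rate is at least $n$.
\end{example}

\begin{proposition}\label{hahnCD}
The chain of Example \ref{hahn} satisfies $CD_\Upsilon(d-1-C/n,\,d)$, where $C$ depends only on $d$.
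\end{proposition}
\begin{proof}
Fix $x$ and $f$. Write $a=a(x)$, $b=b(x)$, $t=f(x+1)-f(x)$ and $s=f(x-1)-f(x)$, with $t=0$ if $x=n$ and $s=0$ if $x=0$. Put
\[
\omega(t)=t\Upsilon'(t)-\Upsilon(t),\qquad W(t)=\Upsilon(t)+\Upsilon(-t),\qquad\psi(t)=\sqrt{W(t)-t^2}.
\]
We begin as in the birth-death computation of \cite[Section 5]{WZ}. Expand $\Psi_{2,\Upsilon}$, and apply $\Upsilon(r)-\Upsilon'(t)r\ge-\omega(t)$ and its analogue for $s$ to the terms containing $f(x\pm2)$. This gives
\begin{align*}
2\Psi_{2,\Upsilon}(f)(x)&\ge a\big[(a-a(x+1))\omega(t)+b(x+1)(\omega+W)(t)\big]\\
&\quad+b\big[(b-b(x-1))\omega(s)+a(x-1)(\omega+W)(s)\big]\\
&\quad+ab\big[s\Upsilon'(t)+t\Upsilon'(s)-\Upsilon(t)-\Upsilon(s)\big].
\end{align*}
The last bracket equals $G-(\omega+W)(t)-(\omega+W)(s)$, where $G=(e^t+e^s)\Upsilon(-s-t)$. For our rates, the function $b(\cdot)-a(\cdot)$ has increments $d$, and
\[
b(x+1)-b=\delta-1+\frac{a-b}\delta,\qquad a(x-1)-a=\delta-1-\frac{a-b}\delta .
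\]
With $R=d\,\omega+(\delta-1)W-2(d-1)\Upsilon$ we therefore get, at the point $x$,
\[
2\Psi_{2,\Upsilon}(f)-2(d-1)\Psi_\Upsilon(f)\ge aR(t)+bR(s)+\frac{a-b}\delta\big(aW(t)-bW(s)\big)+ab\,G .
\]

Consider the vectors $\xi=(t,\psi(t))$ and $\zeta=(-s,\psi(s))$ in $\R^2$. Then
\[
(a-b)\big(aW(t)-bW(s)\big)=|a\xi-b\zeta|^2-ab|\xi-\zeta|^2,
\]
and the first coordinate of $a\xi-b\zeta$ is $Lf(x)$. By Lemma \ref{appG}, $G\ge\frac34|\xi-\zeta|^2$. Put $c=\min\{\frac1\delta,\frac34-\frac1\delta\}$, which is positive because $d>8/3$. We obtain
\begin{equation}\label{deficit}
2\Psi_{2,\Upsilon}(f)-2(d-1)\Psi_\Upsilon(f)-\frac2d(Lf)^2\ge aR(t)+bR(s)+cS,
\end{equation}
where $S=(a\psi(t)-b\psi(s))^2+ab|\xi-\zeta|^2$.

By symmetry we may assume $a\ge b$. Then $b|\xi-\zeta|\le\sqrt S$. Hence $b|t+s|\le\sqrt S$ and $(a-b)\psi(t)\le2\sqrt S$. Write $\bar t=\min\{|t|,1\}$, and let $\varrho$ and $C_1$ be given by Lemma \ref{appR}. Then
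\begin{align*}
aR(t)+bR(s)&\ge(a-b)\varrho(t)+b\big(\varrho(t)+\varrho(s)\big)\\
&\ge-3C_1\sqrt S\,(\bar t+\bar s)\ge-cS-C_2(\bar t^{\,2}+\bar s^2),
\end{align*}
with $C_2$ depending only on $d$. Finally, $\bar t^{\,2}\le e\Upsilon(t)$ and the nonzero rates are at least $n$. So $\bar t^{\,2}+\bar s^2\le e\Psi_\Upsilon(f)(x)/n$, and the claim follows from \eqref{deficit}.
\end{proof}

\begin{theorem}\label{opt}
Let $\kappa>0$ and $d\in(8/3,\infty)$. Consider the class of finite reversible chains satisfying $CD_\Upsilon(\kappa,d)$.
\begin{itemize}
\item[(i)] For each $\alpha\in[1-2/d,2]$, the largest constant $\lambda$ for which \eqref{mainineq} holds throughout this class is $\kappa d/(d-1)$. The same is true for the inequalities of Corollary \ref{corMLSI}.
\item[(ii)] For $\alpha<1-2/d$, there is no $\lambda>0$ such that $2\lambda\cH_\alpha\le\cE_\alpha$ throughout this class.
\end{itemize}
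\end{theorem}
\begin{proof}
For large $n$, multiply the rates in Example \ref{hahn} by $\kappa/(d-1-C/n)$. By Proposition \ref{hahnCD} the resulting chain belongs to the class. It has an eigenfunction $f_n$ of $-L$ with eigenvalue $\lambda_n\to\kappa d/(d-1)$.

(i) Take $\rho=1+\varepsilon f_n$ and let $\varepsilon\to0$. Both $\cE_\alpha(\rho)/\cH_\alpha(\rho)$ and $\cI(\rho)/\Ent_\mu(\rho)$ tend to $2\lambda_n$, and $\Ent_\mu(P_t\rho)/\Ent_\mu(\rho)\to e^{-2\lambda_nt}$.

(ii) By Lemma \ref{shift} we may assume $\alpha>0$. As in Corollary \ref{corSob}, the inequality in \eqref{Sob} would then hold with $p=2/\alpha$. Taking $g=\mathbf 1_{\{0\}}$ gives $\pi(0)^{\alpha-1}=O(n)$. This is impossible, since $\pi(0)$ is of order $n^{-d/2}$ and $\frac d2(1-\alpha)>1$.
\end{proof}

\appendix
\section{Properties of the auxiliary functions}
We keep the notation of the proof of Proposition \ref{hahnCD}.

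\begin{lemma}\label{appG}
For all $s,t\in\R$,
\[
(s+t)^2+\big(\psi(t)-\psi(s)\big)^2\le\tfrac43(e^t+e^s)\Upsilon(-s-t).
\]
\end{lemma}
\begin{proof}
Put $y=-(s+t)/2$ and $z=(t-s)/2$. The right-hand side is $\frac83g(y)\cosh z$, where
\[
g(y)=e^{-y}\Upsilon(2y)=4\sinh^2(y/2)+2e^{-y}\Upsilon(y)\ge4\sinh^2(y/2).
\]
For $y\ne0$ we also have
\[
\frac{g'(y)}{2y}=\frac{\sinh y}y+e^{-y}\ge1+\frac{y^2}6+\frac{2-y}e\ge1+\frac2e-\frac3{2e^2}>\frac32 .
\]
Hence $g(y)\ge\frac32y^2$, that is, $(s+t)^2\le\frac83g(y)$.

The function $E=\psi^2=2\sum_{j\ge2}t^{2j}/(2j)!$ satisfies $E'^2\le\frac43EE''$. This follows from the Cauchy-Schwarz inequality, since $(2j)^2\le\frac43\,2j(2j-1)$ for $j\ge2$. Thus $\psi'(t)^2\le E''(t)/3=\frac43\sinh^2(t/2)$. As $\psi$ is even,
\begin{align*}
\big(\psi(t)-\psi(s)\big)^2&\le\tfrac{16}3\big(\cosh(t/2)-\cosh(s/2)\big)^2\\
&=\tfrac{32}3\sinh^2(y/2)(\cosh z-1)\le\tfrac83g(y)(\cosh z-1).
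\end{align*}
Adding the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{appR}
Let $d>2$. There are a function $\varrho\le R$ and a constant $C_1=C_1(d)$ such that, for all $s,t\in\R$,
\[
|\varrho(t)|\le C_1\psi(t)\,\bar t,\qquad|\varrho(t)+\varrho(s)|\le C_1|t+s|(\bar t+\bar s).
\]
\end{lemma}
\begin{proof}
We have $R(t)=\delta\,\nu_{2,5}(t)+2(\sinh t-t)$, where $\nu_{2,5}=2\omega+W-4\Upsilon$ is one of the functions studied in \cite[Appendix A]{WZ}. It vanishes at $0$ together with its derivative, and $\nu_{2,5}''(t)=e^t\Upsilon(-2t)$. Hence $\nu_{2,5}\ge0$, and $R'(t)=O(t^2)$ near $0$. Moreover $R(t)\sim(\delta-1)e^{-t}$ as $t\to-\infty$.

Let $\varrho$ be the odd function which equals $\min\{R,0\}$ on $(-\infty,0]$. For $t>0$ we get $\varrho(t)\le2(\sinh t-t)\le R(t)$, so $\varrho\le R$ everywhere. The function $\varrho$ is Lipschitz and compactly supported, and $|\varrho'(t)|\le C\bar t^{\,2}$ almost everywhere. Both estimates follow, because $\psi(t)\ge t^2/\sqrt{12}$ and $\varrho(t)+\varrho(s)=\varrho(t)-\varrho(-s)$.
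\end{proof}

\end{document}
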